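\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\dt}{\,\mathrm{d}t}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\oad}{\overline{\operatorname{ad}}\,}

\begin{document}

\title{A single nonlocal symmetry and the complete symmetry group of the Euler--Poinsot system}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Nucci and Leach specified the Euler--Poinsot system, up to three constants, by three symmetries. We show that one nonlocal symmetry of the same type specifies it among all smooth systems, up to the unit of time. Neither the number of symmetries nor the remaining freedom can be reduced. The construction extends to a large class of quasi-homogeneous systems, which includes every heavy top. If specification is required on every small open set, two symmetries are necessary and sufficient for any autonomous system near a regular point, and we classify the algebras of least dimension.
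\end{abstract}

\section{Nonlocal symmetries of Krause's type}

A system which is poor in Lie point symmetries can be rich in symmetries for which the coefficient of $\partial_t$ is an integral. Krause \cite{Krause} used such symmetries for the Kepler problem, and Nucci \cite{Nucci96} showed that they arise as point symmetries once the time is eliminated. For a first-order system in the variables $x=(x_1,\ldots,x_n)$, $n\geq2$, they have the form
\begin{equation}\label{sym}
\Gamma=\left(\int\xi(x)\dt\right)\partial_t+G,\qquad G=\sum_{i=1}^nG_i(x)\partial_{x_i}.
\end{equation}
In this paper a symmetry is always an operator of this form, and we write it as $(G,\xi)$. Functions are real and smooth ($C^\infty$) unless we say otherwise. We identify the right-hand side $f$ of a system with the vector field $\sum f_i\partial_{x_i}$, so that $f(u)$ is the derivative of a function $u$ along $f$.

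The first extension of (\ref{sym}) is $\Gamma+\sum(\dot G_i-\xi\dot x_i)\partial_{\dot x_i}$. Its action on the general system
\begin{equation}\label{gen}
\dot x=g(t,x)
\end{equation}
gives $T\partial_tg+[G,g]+\xi g=0$, where $T=\int\xi\dt$. The value of the indefinite integral $T$ is not determined by $t$ and $x$, and so it is treated as an additional variable (see, for example, \cite{CF}). Thus (\ref{gen}) admits $\Gamma$ if and only if
\begin{equation}\label{det}
\partial_tg=0,\qquad L_\Gamma g:=[G,g]+\xi g=0.
\end{equation}
The same separation of the terms containing the integral is used to remove $t$ in the final calculation of \cite{NL02}. The second equation says that $G$ is an orbital symmetry of $g$ \cite{CGW,KWZ}, with the factor $\xi$ prescribed.

Three rules follow directly from (\ref{det}). For a function $\alpha$ and a nonvanishing function $\rho$,
\begin{gather}
L_\Gamma(\alpha g)=G(\alpha)g+\alpha L_\Gamma g,\label{leib}\\
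L_{(G,\,\xi-G(\rho)/\rho)}(\rho g)=\rho L_{(G,\xi)}g,\label{gauge}
\end{gather}
and the commutator of the operators $L$ of two symmetries is the operator of
\begin{equation}\label{br}
\bigl[(G,\xi),(G',\xi')\bigr]=\bigl([G,G'],\,G(\xi')-G'(\xi)\bigr).
\end{equation}
The symmetries of a system form a Lie algebra under this bracket.

The free particle, $\dot u_1=u_2$, $\dot u_2=0$, considered for $u_2>0$, gives an elementary illustration. It admits $(\partial_{u_2},-1/u_2)$ and $(u_2\partial_{u_1},0)$. Any system with these two symmetries also admits their bracket, $(\partial_{u_1},0)$. The first symmetry and the bracket give $g=u_2(a\partial_{u_1}+b\partial_{u_2})$ with $a$ and $b$ constant, and the second symmetry gives $b=0$. The free particle is recovered apart from the factor $a$.

\section{Complete symmetry groups}

Krause \cite{Krause} asked for a group which leaves invariant the given equations of motion and no others. He also required a free and transitive action on the motions. We follow the later usage \cite{ALF,NL02}, in which the complete symmetry group is represented by a minimal set of symmetries which specifies the system and transitivity is not required.

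Leach, Nucci and Cotsakis \cite{LNC} specified a third-order equation by four symmetries. They observed that the group need not be unique and that a specifying set need not be closed under the bracket. Andriopoulos and Leach \cite{AL} found two distinct groups for a linear system. The Ermakov--Pinney equation has been specified by three symmetries \cite{NL05} and a pair of such equations by five \cite{LKNA}. For point symmetries there is the related theory of Lie remarkable equations, based on the rank of the prolonged algebra \cite{MOSV}.

The usual expectation is that $n$ first-order equations need $n+1$ symmetries. Nucci and Leach \cite{NL02} did better for the Euler--Poinsot system
\begin{equation}\label{EP}
\dot\omega_1=k_1\omega_2\omega_3=W_1,\qquad
\dot\omega_2=k_2\omega_3\omega_1=W_2,\qquad
\dot\omega_3=k_3\omega_1\omega_2=W_3,
\end{equation}
where $k_1=(B-C)/A$, $k_2=(C-A)/B$, $k_3=(A-B)/C$ and $A,B,C>0$ are the moments of inertia. With the help of Jacobi's last multiplier they arrived at
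\begin{equation}\label{NL}
\Gamma_2=\Bigl(\sum_i\omega_i\partial_{\omega_i},-1\Bigr),\qquad
\Gamma_{i+2}=\bigl(\omega_i^{-1}\partial_{\omega_i},-\omega_i^{-2}\bigr),\quad i=1,2,3.
\end{equation}
They concluded that three symmetries are required, for instance $\Gamma_2$, $\Gamma_3$ and $\Gamma_4$, and that the algebra is $D\oplus_sT_2$, that of the dilations and translations of the plane. We know of no later reduction of this number. The moments of inertia do not appear in (\ref{NL}), and so these symmetries leave $k_1$, $k_2$ and $k_3$ arbitrary.

One constant must always remain. Since (\ref{det}) is linear in $g$, every symmetry of $\dot x=f$ is a symmetry of $\dot x=cf$. For $c\neq0$ this is the same system with another unit, or direction, of time. We therefore adopt the strongest definition which can be met. A nonempty set of symmetries of $f$ {\it specifies $f$ on an open set $U$} if the only systems (\ref{gen}), smooth on $\R\times U$, which admit them are $g=cf$ with $c$ constant. It {\it specifies $f$ locally on $U$} if it does so on every connected open subset of $U$.

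In \S3 we construct one symmetry which specifies a quasi-homogeneous conservative system on $\R^n$. In \S4 we solve the local problem for an arbitrary system. In \S5 we apply both results to (\ref{EP}).

\section{Specification by one symmetry}

Let $S=\sum w_ix_i\partial_{x_i}$, where the weights $w_i$ are positive integers. We consider a polynomial vector field $f\not\equiv0$ and a polynomial $H$ such that, for some $\delta>0$ and $m>0$,
\begin{equation}\label{hyp}
[S,f]=\delta f,\qquad S(H)=mH,\qquad f(H)=0,\qquad H(x)>0\ \text{ for }x\neq0.
\end{equation}
The first condition means that every monomial of $f_i$ has weight $w_i+\delta$. The sets $\{H\leq\text{const}\}$ are compact. The open set $\mathcal D=\{H<1\}$ is connected, because the flow of $-S$ contracts it to the origin, and its boundary $\Sigma=\{H=1\}$ is a smooth hypersurface.

By homogeneity there is a point $p\in\Sigma$ at which $f$ does not vanish. We choose a polynomial $h$ of degree one such that
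\begin{equation}\label{h}
h=0\quad\text{and}\quad f(h)=-\kappa\quad\text{at }p,\qquad\text{where }\kappa>m,
\end{equation}
and we put
\begin{equation}\label{one}
G=(1-H)S+hf,\qquad \xi=f(h)-\delta(1-H).
\end{equation}
By (\ref{hyp}), $[G,f]=\delta(1-H)f-f(h)f=-\xi f$. Hence $\Gamma=(G,\xi)$ is a symmetry of $f$.

We write $L$ for $L_\Gamma$ and determine all smooth $g$ on $\R^n$ with $Lg=0$. The origin is a source of $G$, and this makes $g$ analytic in $\mathcal D$. The point $p$ lies on an attracting manifold of zeros of $G$, and this makes $g$ parallel to $f$. The comparison of the restrictions imposed at a source and at a sink is borrowed from the theory of centralisers \cite{Kopell,Sad}, and the limit used at the origin is of the kind familiar from Sternberg's work on contractions \cite{Sternberg}.

Let $\phi_s$ be the flow of $G$. We have
\begin{equation}\label{log}
G(H)=mH(1-H).
\end{equation}
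Hence $\phi_sx\to0$ as $s\to-\infty$ for every $x\in\mathcal D$. If $H(x)>1$, the orbit of $x$ exists for all $s\geq0$ and
\begin{equation}\label{out}
0<H(\phi_sx)-1\leq e^{-ms}\bigl(H(x)-1\bigr).
\end{equation}
Put $N=DG-\xi I$, where $DG$ is the Jacobian matrix, so that $Lv=(Dv)G-Nv$ for any vector field $v$. Define $\Psi$ and $\Pi_s$ by
\[
\partial_s\Psi(s,x)=N(\phi_sx)\Psi(s,x),\quad\Psi(0,x)=I,\qquad
(\Pi_sv)(x)=\Psi(s,x)^{-1}v(\phi_sx).
\]
Differentiation gives
\begin{equation}\label{Pi}
\partial_s\Pi_sv=\Pi_sLv,
\end{equation}
and so $\Pi_sg=g$. If $\|N\|\leq K$ along the orbit, Gronwall's inequality gives
\begin{equation}\label{gron}
|(\Pi_sv)(x)|\leq e^{K|s|}\,|v(\phi_sx)|.
\end{equation}

\medskip\noindent{\it The origin.}
The field $f$ vanishes at the origin, and $f_i$ can contain a term linear in $x_j$ only if $w_j>w_i$. When the variables are ordered by weight, the matrix $DG(0)=\operatorname{diag}(w_i)+h(0)Df(0)$ is therefore triangular with diagonal entries $w_i\geq1$. A rescaling of the variables makes the other entries as small as we wish. Thus there are a Hermitian norm on $\mathbb C^n$ and a ball $V\subset\mathbb C^n$ about the origin in which $\operatorname{Re}\langle G(z),z\rangle\geq\frac12|z|^2$. For $s\geq0$ the maps $\phi_{-s}$ and $\Psi(-s,\cdot)$ are holomorphic in $V$, and $|\phi_{-s}z|\leq e^{-s/2}|z|$.

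Let $K$ bound $\|N\|$ in $V$ and take an integer $r>2K$. Write $g=P+R$, where $P$ is the Taylor polynomial of $g$ of degree $r$. For real $x$ both $R$ and $LP=-LR$ are $O(|x|^r)$. Since $LP$ is a polynomial, it obeys the same estimate in the complex ball $V$. By (\ref{Pi}) and (\ref{gron}),
\[
|\partial_s\Pi_{-s}P|\leq\text{const}\cdot e^{(K-r/2)s}\ \text{ in }V,\qquad
|\Pi_{-s}R|\leq\text{const}\cdot e^{(K-r/2)s}\ \text{ in }V\cap\R^n.
\]
By the first estimate the holomorphic fields $\Pi_{-s}P$ converge uniformly in $V$ as $s\to\infty$. By the second, and because $g=\Pi_{-s}P+\Pi_{-s}R$, their limit equals $g$ at real points. Hence $g$ is analytic near the origin. For any $x\in\mathcal D$ the identity $g=\Pi_{-s}g$, with $s$ fixed and large, now shows that $g$ is analytic near $x$. Thus $g$ is analytic in $\mathcal D$.

\medskip\noindent{\it The point $p$.}
Put $q=1-H$. At $p$ we have $f(q)=0$, $S(q)=-m$ and $f(h)=-\kappa$. Hence $f$ and $S$ are independent there, and $\mathrm dq$ and $\mathrm dh$ are independent on their span. Since $[S,f]=\delta f$, the theorem of Frobenius provides $n-2$ independent common invariants $y_j$ of $f$ and $S$ near $p$, which we take to vanish at $p$. Then $(y,q,h)$ are coordinates centred at $p$, in which $f=f(h)\partial_h$ and
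\[
G(y_j)=0,\qquad G(q)=-mHq,\qquad G(h)=S(h)q+f(h)h.
\]
For $\Lambda=q^2+\epsilon h^2$ it follows that
\[
G(\Lambda)=-2mHq^2+2\epsilon S(h)\,qh+2\epsilon f(h)\,h^2.
\]
Fix $\epsilon>0$ with $\epsilon S(h)^2<4m\kappa$ at $p$. The right side is then a negative definite form in $(q,h)$ near $p$. In a small neighbourhood $Q=\{|y|<\eta,\ \Lambda<\eta^2\}$ we have $G(\Lambda)\leq-b\Lambda$ with $b>0$. The forward orbit of a point $(y,q,h)$ of $Q$ therefore remains in $Q$ and tends to $(y,0,0)$.

For any function $u$ the equation $Lg=0$ gives $G(g(u))=g(G(u))-\xi g(u)$. With $u=y_j$ and $u=H$, and by (\ref{log}),
\begin{equation}\label{grow}
G\bigl(g(y_j)\bigr)=-\xi\,g(y_j),\qquad
G\bigl(g(H)\bigr)=\bigl(m(1-2H)-\xi\bigr)g(H).
\end{equation}
At $p$ the two coefficients are $\kappa$ and $\kappa-m$, which are positive by (\ref{h}). For small $\eta$ they exceed a positive constant throughout $Q$, while $g(y_j)$ and $g(H)$ are bounded in $Q$. A nonzero value of either function would grow without bound along a forward orbit. Hence $g(y_j)=g(H)=0$, that is, $g=\alpha f$ in $Q$ for some smooth $\alpha$.

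By (\ref{leib}), $G(\alpha)=0$. Passing to the limit along orbits we find $\alpha(y,q,h)=\alpha(y,0,0)$, and so $f(\alpha)=S(\alpha)=0$. Consequently
\begin{equation}\label{three}
g\wedge f=0,\qquad[f,g]=0,\qquad[S,g]=\delta g
\end{equation}
in $Q$. Since $Q$ meets the connected set $\mathcal D$, in which $g$ is analytic, (\ref{three}) holds throughout $\mathcal D$. By the last equation the Taylor series of $g_i$ at the origin contains only monomials of weight $w_i+\delta$, and there are finitely many of these. Thus $g$ coincides in $\mathcal D$ with a polynomial field $g^*$. The equations (\ref{three}) for $g^*$ and $Lg^*=0$ are polynomial identities, and so they hold on $\R^n$.

\medskip\noindent{\it The exterior.}
The smooth field $v=g-g^*$ satisfies $Lv=0$ and vanishes in $\mathcal D$. It therefore vanishes to infinite order on $\Sigma$. Let $H(x)>1$. On the compact shell $\{1\leq H\leq H(x)\}$ we have a bound $\|N\|\leq K'$ and, by Taylor's theorem, a bound $|v|\leq c_r(H-1)^r$ for every $r$. From (\ref{out}) and (\ref{gron}),
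\[
|v(x)|=|(\Pi_sv)(x)|\leq c_r\bigl(H(x)-1\bigr)^re^{(K'-rm)s},\qquad s\geq0.
\]
We take $rm>K'$ and let $s\to\infty$ to obtain $v(x)=0$. Hence $g=g^*$ on $\R^n$.

\medskip
Conversely, let a polynomial field $g$ satisfy (\ref{three}). Then $g=\alpha f$ with $\alpha$ rational and $f(\alpha)=S(\alpha)=0$. Thus $G(\alpha)=0$, and $Lg=0$ by (\ref{leib}). The denominator of $\alpha$, in lowest terms, divides every $f_i$. If the $f_i$ have no common factor, $\alpha$ is a polynomial with $S(\alpha)=0$ and hence a constant. We have proved the following result.

\begin{theorem}\label{T1}
Let $f$ and $H$ satisfy (\ref{hyp}). The systems (\ref{gen}), smooth on $\R\times\R^n$, which admit the symmetry (\ref{one}) are exactly those for which $g$ is a polynomial field, independent of $t$, which satisfies (\ref{three}). If the components of $f$ have no nonconstant common factor, this one symmetry specifies $f$ on $\R^n$.
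\end{theorem}

For quadratic systems the condition on common factors can almost be removed. Let all $w_i=1$, $\delta=1$ and $m=2$, and write $f=\ell f_0$, where $\ell$ is the greatest common divisor of the components. The degree of $\ell$ is not two, since a nonzero constant field cannot conserve a definite form. If the degree is one, then $f_0=\Omega x$, where the matrix $\Omega\neq0$ is skew with respect to $H$.

In that case a polynomial solution of (\ref{three}) is $g=\ell'f_0$, with $\ell'$ linear and $\ell f_0(\ell')=\ell'f_0(\ell)$. If $\ell'$ is not a multiple of $\ell$, this forces $f_0(\ell)=\mu\ell$ and $f_0(\ell')=\mu\ell'$ for a real constant $\mu$. As $\Omega$ is skew, $\mu=0$. Then $\Omega$ has nullity at least two. Its rank is also at least two, and so $n\geq4$.

\begin{corollary}\label{C}
A nonzero homogeneous quadratic system with a positive definite quadratic first integral is specified on $\R^n$ by the symmetry (\ref{one}), unless it has the form $\dot x=\ell(x)\Omega x$ with $\ell$ a linear first integral and $\dim\ker\Omega\geq2$. For $n\leq3$ there is no exception.
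\end{corollary}

\section{Local specification}

We now let $f$ be any smooth vector field and work in a neighbourhood $U$ of a regular point, that is, a point at which $f\neq0$. There are coordinates in which $f=\partial_{z_1}$. Consider the symmetries $(X,0)$ and $(Y,0)$, where
\begin{equation}\label{XY}
X=\partial_{z_n},\qquad Y=z_2\partial_{z_1}+z_3\partial_{z_2}+\cdots+z_n\partial_{z_{n-1}}.
\end{equation}
Since $[\partial_{z_{j+1}},Y]=\partial_{z_j}$, they generate the algebra of dimension $n+1$ spanned by $Y$ and all the $\partial_{z_j}$. On a connected open set a field which admits them is therefore $g=\sum c_j\partial_{z_j}$ with constant $c_j$. The condition $[g,Y]=0$ gives $c_2=\cdots=c_n=0$. Thus two symmetries specify $f$ locally.

To see that nothing smaller will serve, let $\g$ be a finite-dimensional algebra of symmetries of $f$ on $U$. Suppose first that its fields $G$ nowhere span the tangent space. Near a point at which their rank is greatest they have a nonconstant common invariant $\alpha$, by the theorem of Frobenius. By (\ref{leib}) every field $F(\alpha)f$ admits $\g$, and an arbitrary function remains. This applies whenever $\dim\g<n$, and in particular to a single symmetry.

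Suppose next that the fields $G$ span the tangent space at a point $a$. We use the standard description of invariant equations as orbits of the prolonged algebra \cite{Olver,MOSV}. The first extension without its $\partial_t$ term,
\[
\hat\Gamma=G+\bigl((DG-\xi I)v\bigr)\cdot\partial_v,
\]
is a vector field on $U\times\R^n$, and the map $\Gamma\mapsto\hat\Gamma$ preserves brackets. The equation $L_\Gamma g=0$ says that $\hat\Gamma$ is tangent to the graph $v=g(x)$. The local orbit of $\g$ through $(a,v)$ is a submanifold with tangent space spanned by the $\hat\Gamma$, and that space projects onto the tangent space at $a$. The orbit is a graph exactly when its dimension is $n$, which is to say when
\begin{equation}\label{iso}
DG(a)v=\xi(a)v\qquad\text{for all }(G,\xi)\in\g\text{ with }G(a)=0.
\end{equation}
Otherwise its dimension exceeds $n$ and it lies in no graph. Hence $g\mapsto g(a)$ is an isomorphism from the germs at $a$ of fields which admit $\g$ onto the space of solutions $v$ of (\ref{iso}).

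If $\dim\g=n$, the condition (\ref{iso}) is empty and exactly $n$ constants remain. Every real Lie algebra of dimension $n$ occurs in this way. Indeed, represent it by the left-invariant fields on a Lie group, with $\xi=0$. These are symmetries of any nonzero right-invariant field, and a local change of variables carries that field to $f$, since both can be straightened.

If $\dim\g=n+1$, the elements with $G(a)=0$ are the multiples of one element $e=(G_e,\xi_e)$, and evaluation at $a$ identifies $\g/\R e$ with the tangent space. Since $[G_e,G](a)=-DG_e(a)G(a)$, the matrix $-DG_e(a)$ represents the map $\oad e$ which $\ad e$ induces on $\g/\R e$. The solutions of (\ref{iso}) form an eigenspace of this map. Local specification therefore requires that
\begin{equation}\label{star}
\begin{gathered}
\text{for some }e\neq0\text{ the map }\oad e\text{ on }\g/\R e\\
\text{has a real eigenvalue with a one-dimensional eigenspace.}
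\end{gathered}
\end{equation}

This condition on the abstract algebra is also sufficient. Let $\g$ act on the local homogeneous space with isotropy algebra $\R e$. The action is faithful, for otherwise $\oad e=0$, and its only eigenspace would have dimension $n\geq2$. The eigenline in (\ref{star}) is invariant under the isotropy, and so it extends to an invariant field of lines. Let $g_0$ be a nonvanishing section of this field. For each generator $G$ the equation $[G,g_0]=-\xi g_0$ defines a function $\xi$, and the pairs $(G,\xi)$ represent $\g$ by symmetries of $g_0$.

At every point near the base point the isotropy is conjugate to $\R e$, and $g_0$ spans a one-dimensional eigenspace of it. Since $g_0$ satisfies (\ref{iso}), this eigenspace is the whole space of solutions of (\ref{iso}). Thus $\g$ specifies $g_0$ locally, and a change of variables carries $g_0$ to $f$.

For $n=3$ we can list the algebras which fail (\ref{star}). In such an algebra the characteristic polynomial of each $\oad e$ is a real cubic without a simple real root. It therefore has a triple root, $\lambda(e)=\frac13\operatorname{tr}\ad e$, and $\oad e-\lambda(e)I$ has rank at most one. We use the names of \cite{PW} and distinguish two cases.

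If $\lambda\equiv0$, then $\g$ is nilpotent by Engel's theorem and so is $4A_1$, $A_{3,1}\oplus A_1$ or $A_{4,1}$. The last of these is the algebra generated by (\ref{XY}), and it satisfies (\ref{star}). If $\lambda(d)=1$ for some $d$, then $\mathfrak n=\ker\lambda$ is a three-dimensional ideal on which the only eigenvalue of $\ad d$ is $1$. As $\ad d$ is a derivation, $[\mathfrak n,\mathfrak n]$ lies in its generalised eigenspace for the eigenvalue $2$, which is zero.

In both cases an algebra which fails (\ref{star}) is a semidirect sum $\R d\oplus_s\R^3$, in which $\ad d$ acts on the abelian ideal $\R^3$ as one of
\[
0,\qquad J,\qquad I,\qquad I+J,
\]
with $J$ nilpotent of rank one. These four algebras do fail (\ref{star}). For $e\notin\R^3$ the map $\oad e$ is similar to a multiple of the listed matrix, and for $e\in\R^3$ it is nilpotent of rank at most one. Its only eigenspace therefore has dimension at least two. We collect these conclusions.

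\begin{theorem}\label{T2}
Let $f$ be a smooth vector field in $n\geq2$ variables. The following hold on sufficiently small neighbourhoods of a regular point.
\begin{itemize}
\item[(a)] The least number of symmetries which specify $f$ locally is two. The least dimension of an algebra which does so is $n+1$.
\item[(b)] A real Lie algebra of dimension $n+1$ has a representation which specifies $f$ locally if and only if it satisfies (\ref{star}). For $n=3$ these are all the four-dimensional algebras except $4A_1$, $A_{3,1}\oplus A_1$, $A_{4,5}^{1,1}$ and $A_{4,2}^1$.
\item[(c)] An algebra of dimension less than $n$ leaves an arbitrary function on some open set, and one of dimension $n$ leaves at least $n$ constants. Every real Lie algebra of dimension $n$ has a representation which leaves exactly $n$ constants.
\end{itemize}
\end{theorem}

\section{The complete symmetry group of the Euler--Poinsot system}

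We exclude the spherical body, for which (\ref{EP}) reads $\dot\omega=0$, and label the axes so that $A\neq B$. The system is quadratic and conserves the positive definite form
\[
H=A\omega_1^2+B\omega_2^2+C\omega_3^2,
\]
so that (\ref{hyp}) holds for $f=W$ with all $w_i=1$, $\delta=1$ and $m=2$. We take
\[
h=\frac{2C(A+B)}{A-B}\,\omega_3,\qquad
p=\left(\frac1{\sqrt{2A}},-\frac1{\sqrt{2B}},0\right).
\]
Then $H(p)=1$, $h(p)=0$ and $W(h)=2(A+B)\omega_1\omega_2$. Hence $\kappa=(A+B)/\sqrt{AB}$, which exceeds $2$ because $A\neq B$. The conditions (\ref{h}) are met, and (\ref{one}) becomes
\begin{equation}\label{EPone}
\begin{split}
\Gamma={}&\left(\int\bigl[H-1+2(A+B)\omega_1\omega_2\bigr]\dt\right)\partial_t\\
&+\sum_{i=1}^3\left[(1-H)\omega_i+\frac{2C(A+B)}{A-B}\,\omega_3W_i\right]\partial_{\omega_i}.
\end{split}
\end{equation}
Here $H$ and $W_i$ stand for the given polynomials in $\omega$. As $n=3$, Corollary~\ref{C} applies whether or not the body has an axis of symmetry.

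For the local problem we work in an open octant, which is where the symmetries (\ref{NL}) are defined. The functions
\[
z_1=\frac{\omega_3^2}{2k_3},\qquad
z_2=\frac{\omega_2^2}{2}-k_2z_1,\qquad
z_3=\frac{\omega_1^2}{2}-k_1z_1
\]
are coordinates there, with
\[
\partial_{z_1}=\sum_{i=1}^3\frac{k_i}{\omega_i}\partial_{\omega_i},\qquad
\partial_{z_2}=\frac1{\omega_2}\partial_{\omega_2},\qquad
\partial_{z_3}=\frac1{\omega_1}\partial_{\omega_1}.
\]
Thus $W=\rho\,\partial_{z_1}$ with $\rho=\omega_1\omega_2\omega_3$. The rule (\ref{gauge}) converts the pair (\ref{XY}), which specifies $\partial_{z_1}$ locally, into a pair which specifies $W$ locally, namely
\begin{equation}\label{EPtwo}
\begin{split}
\Gamma_X={}&-\left(\int\frac{\mathrm dt}{\omega_1^2}\right)\partial_t+\frac1{\omega_1}\partial_{\omega_1},\\
\Gamma_Y={}&-\left(\int\Bigl[z_2\sum_{i=1}^3\frac{k_i}{\omega_i^2}+\frac{z_3}{\omega_2^2}\Bigr]\dt\right)\partial_t
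+z_2\sum_{i=1}^3\frac{k_i}{\omega_i}\partial_{\omega_i}+\frac{z_3}{\omega_2}\partial_{\omega_2}.
\end{split}
\end{equation}
The first of these is $\Gamma_3$ of (\ref{NL}). With Theorem~\ref{T2} we arrive at our main result.

\begin{theorem}
Let $A,B,C>0$ and $A\neq B$. A system $\dot\omega=g(t,\omega)$, smooth on $\R\times\R^3$, admits the single symmetry (\ref{EPone}) if and only if $g=cW$ for a constant $c$. The complete symmetry group of the Euler--Poinsot system on $\R^3$ is therefore one-dimensional.

In each open octant the two symmetries (\ref{EPtwo}) specify the system locally, and they generate $A_{4,1}$. No single symmetry, and no algebra of dimension less than four, specifies it locally.
\end{theorem}

The integrability of (\ref{EP}) plays no part in the first assertion. Consider the Euler--Poisson equations of a heavy top with inertia tensor $\mathcal I$,
\[
\mathcal I\dot\omega=\mathcal I\omega\times\omega+\gamma\times\chi,\qquad\dot\gamma=\gamma\times\omega,
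\]
where $\chi$ is a constant vector. Give $\omega$ the weight $1$ and $\gamma$ the weight $2$. Then (\ref{hyp}) holds with $\delta=1$, $m=4$ and
\[
H=\left(\tfrac12\,\omega\cdot\mathcal I\omega+\chi\cdot\gamma\right)^2+|\gamma|^2.
\]
The components of $\gamma\times\omega$ have no common factor. By Theorem~\ref{T1} every heavy top, integrable or not, is specified on $\R^6$ by one symmetry with polynomial $G$ and $\xi$.

\section{Discussion}

Three symmetries which leave three constants have been replaced by one symmetry which leaves only the unit of time. A reader who prefers to impose $\partial_t$ separately, instead of obtaining it from the constant of integration, should add one to our counts. The Euler--Poinsot system is then specified on $\R^3$ by two symmetries, which is still fewer than three.

The expectation of $n+1$ symmetries rests on the idea that each symmetry removes one variable from the unknown right-hand side. It fails for two reasons. Brackets supply further conditions without adding to the count, and smoothness at the zeros of $G$ can remove the arbitrary functions left by the method of characteristics. What survives is Theorem~\ref{T2}(a): $n+1$ is the least dimension of an algebra which specifies a system locally.

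Theorem~\ref{T2} also explains the result of \cite{NL02} and answers, for local specification, the question of uniqueness raised there. A three-dimensional algebra was enough because three constants were left free. With that allowance, and with the convention (\ref{det}), every three-dimensional real Lie algebra serves as well as $D\oplus_sT_2$ near a regular point. The four symmetries (\ref{NL}) together span $A_{4,5}^{1,1}$, which is one of the only four algebras of its dimension that cannot complete the specification in any representation.

On the solutions of $\dot x=f$ the symmetry (\ref{one}) reduces, up to a multiple of $\partial_t$, to $(1-H)(S-\delta t\partial_t)+h(\partial_t+f)$. It therefore contributes nothing new to the integration of the system, in keeping with the distinction drawn in \cite{LNC} between specifying an equation and solving it. Both of its parts are needed. The symmetry $(hf,f(h))$ is admitted by every field $F(H)f$, and the remaining part is admitted by every field $g$ with $[S,g]=\delta g$ and $g(H)=0$.

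Our lower bounds concern symmetries of the form (\ref{sym}). They do not cover integrands which depend on the velocities, such as those in \cite{LKNA}. The hypotheses (\ref{hyp}) are sufficient for specification by one symmetry, but we have not determined which other systems have this property.

\end{document}
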